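# Rapidity gap survival with correlated partons in the black-disk regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate how parton correlations change rapidity gap survival in exclusive hard diffraction, $pp\to p+H+p$, at fixed elastic amplitude. Describing the proton by parton clusters of arbitrary size, content and blackness, we obtain (a) a necessary and sufficient condition for the mean-field survival probability to be an upper bound; (b) bounds on the effect of hard spectators that allow for fluctuations of the absorbing field; (c) for Poisson-distributed clusters, an exact formula containing both the enhanced local opacity and the "lumpiness" of the proton, with approximations that converge at any opacity. In the Poisson case lumpiness never outweighs local absorption. For a Gaussian parton–proton profile that is half black at 1 fm, trajectories with hard spectators in both protons then retain at most 0.5% of the mean-field survival probability at the LHC, rather than the 20% estimated earlier. Including emission-free trajectories at their estimated weight gives a total between 10% and 35%.

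## 1 Introduction

A heavy system $H$ is produced exclusively only if the spectator partons of the two protons pass each other without inelastic interaction. If these interactions are independent of the hard process, the rapidity gap survival (RGS) probability follows from the elastic profile function $\Gamma(b)$ and the transverse distribution of gluons [2]. This mean-field value is about 0.03 for Higgs production at the LHC. It is small because central collisions are close to the black-disk regime (BDR).

Frankfurt, Hyde, Strikman and Weiss [1] pointed out two corrections. First, the hard gluons are accompanied by spectators from QCD evolution, which may themselves be absorbed in the BDR. They estimated that this leaves about 20% of the mean-field value. Second, transverse clustering raises the opacity near the hard collision but makes the remaining system more transparent. They left the joint treatment of these two effects of clustering as an open problem.

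Strikman and Weiss [3] later added emission-free trajectories and estimated a factor of about 0.3, noting that trajectories with emission from only one proton were still missing. Khoze, Martin and Ryskin [5] objected that spectator absorption is partly contained in $\Gamma$ already, so that the net correction might even be positive. Such absorption has also been computed in perturbative and Reggeon models [4, 6–8], with widely different results. QGSJET-II, for example, gives a factor of about 0.6 for single-diffractive dijets [8]. Fluctuations of the overall proton size were treated in Refs. [3, 9]. These works give model estimates, but no bounds on the correction at fixed $\Gamma$.

Three questions therefore remain: (a) when correlations must lower the RGS probability; (b) how large the effect of hard spectators is once double counting is avoided; (c) how local opacity and lumpiness combine. We answer them for protons made of independent parton clusters. The description uses scattering eigenstates [10] in the partonic form of Miettinen and Pumplin [11], and Glauber's product for two composite systems [12]. All inequalities are proved within this description. The numbers follow from Gaussian integrals given in closed form.

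## 2 Parton clusters in soft spectator interactions

Let each proton contain $n$ clusters with probability $\pi_n$, with mean $N$ and generating function $f(x)=\sum_n\pi_nx^n$. The clusters are drawn independently from a distribution $\nu(dc)$. The label $c$ includes the transverse position and all internal structure. A cluster may be a constituent quark, or an input parton with its whole QCD cascade.

A pair of configurations survives with amplitude

$$
\hat S=e^{-\chi_0(b)}\prod_{c\in1}\prod_{c'\in2}\,[1-\gamma(c,c')],\qquad 0\le\gamma\le1,\quad\chi_0\ge0. \tag{1}
$$

The cluster–cluster profile $\gamma$ is arbitrary and may depend on $\mathbf b$. The term $\chi_0$ allows for an uncorrelated background. Elastic scattering fixes the average over configurations,

$$
Z\equiv1-\Gamma(b)=\langle\hat S\rangle\equiv e^{-\chi}.
$$

Let the hard collision occur at $\boldsymbol\rho_1$ and $\boldsymbol\rho_2$ relative to the proton centers, with $\mathbf b=\boldsymbol\rho_1-\boldsymbol\rho_2$. We take the hard amplitude to be diagonal in the configurations and proportional to the gluon density of each proton, $g(\boldsymbol\rho)=\sum_cg_c(\boldsymbol\rho)$ with $g_c\ge0$. The mean of $g$ is proportional to the transverse gluon distribution $F(\boldsymbol\rho)$. Integration over the final proton momenta gives

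$$
S^2=[A^2],\qquad A=\frac{\langle g_1(\boldsymbol\rho_1)\,g_2(\boldsymbol\rho_2)\,\hat S\rangle}{\langle g_1(\boldsymbol\rho_1)\rangle\langle g_2(\boldsymbol\rho_2)\rangle}. \tag{2}
$$

Here $[\dots]$ denotes the average over $\boldsymbol\rho_{1,2}$ with weight proportional to $F^2(\boldsymbol\rho_1)F^2(\boldsymbol\rho_2)$. Setting $A=Z$ gives the mean-field value $S^2_{\rm MF}=[Z^2]$ of Refs. [1, 2].

Each term in the sum $g$ singles out an *active* cluster, distributed in proportion to $g_c(\boldsymbol\rho)\nu(dc)$. Since any cluster can be chosen, the rest of that proton contains $n$ clusters with probability $(n+1)\pi_{n+1}/N$. Its generating function is

$$
f_*(x)=f'(x)/N .
$$

This is the size-biasing familiar from point processes [15]. Thus $A$ is the average over the active clusters $c_1,c_2$ of an amplitude $A(c_1,c_2)$, in which $\hat S$ has been averaged over the two rests.

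**Result 1.** *Let $\Phi:[0,1]\to[0,1]$ be concave and nondecreasing, with $f_*(x)\le\Phi(f(x))$ on $[0,1]$. Then*

$$
A(c_1,c_2)\le\Phi(\Phi(Z)). \tag{3}
$$

*The inequality $A\le Z$ holds for all choices of $\nu$, $g$ and $\gamma$ if and only if*

$$
f'(x)\le Nf(x)\quad\text{for }0\le x\le1. \tag{4}
$$

*For exactly $N\ge2$ clusters, $A\le Z^{(1-1/N)^2}$, and this bound is optimal.*

*Derivation.* Let $W_{hh'}$ be the average of the double product in Eq. (1) when the two multiplicities have generating functions $h$ and $h'$. Then $Z=e^{-\chi_0}W_{ff}$. Dropping all factors that involve an active cluster gives $A(c_1,c_2)\le e^{-\chi_0}W_{f_*f_*}$.

Fix the configuration of proton 2 and put $x=\int\nu(dc)\prod_{c'}[1-\gamma(c,c')]$. The average over proton 1 is then $h(x)$. By Jensen's inequality, $W_{f_*h'}\le\Phi(W_{fh'})$. Repeating the argument for proton 2 gives $W_{f_*f_*}\le\Phi(\Phi(W_{ff}))$. Concavity and $\Phi(0)\ge0$ imply $\lambda\Phi(y)\le\Phi(\lambda y)$ for $0\le\lambda\le1$. Applying this twice with $\lambda=e^{-\chi_0}$ proves Eq. (3).

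Condition (4) permits $\Phi(y)=y$, so it is sufficient. If it fails, then $f_*(x)>f(x)$ for some $0<x<1$. Let a fraction $x$ of the clusters be transparent and carry all hard gluons, and let $\gamma=1$ between any two of the others. With $\chi_0=0$,

$$
A=1-[1-f_*(x)]^2>1-[1-f(x)]^2=Z .
$$

For $f=x^N$ we can take $\Phi(y)=y^{1-1/N}$. To see that the resulting bound is optimal, let a fraction $\epsilon$ of the clusters be transparent and carry all hard gluons. Set $\chi_0=0$, and $\gamma=1-s$ for all pairs of other clusters. As $\epsilon\to0$, we get $Z\to s^{N^2}$ and $A\to s^{(N-1)^2}$. ∎

The Poisson distribution satisfies Eq. (4) with equality. In that case $A\le Z$ is an instance of the Harris inequality [15]. Every mixture of Poisson distributions, including the negative binomial, also satisfies Eq. (4), because the Poisson mean $m$ and $e^{-m(1-x)}$ are anticorrelated. Expansion near $x=1$ shows that Eq. (4) fails whenever the variance of $n$ is below $N$.

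The enhancement contemplated in Ref. [5] is therefore impossible for Poisson clusters, even with additional fluctuations of their mean number. For three constituent quarks it is possible, but limited by $A\le Z^{4/9}$.

For comparison with Refs. [1, 3] we use the LHC parameters of Ref. [2]:

$$
\Gamma=e^{-b^2/2B},\quad F\propto e^{-\rho^2/2B_g},\quad B=21.8\ {\rm GeV}^{-2},\quad B_g=3.24\ {\rm GeV}^{-2}.
$$

From now on lengths are in units of $\sqrt{B_g}$ unless stated otherwise, and $\beta=B_g/B=0.14862$. For $Q=\alpha\rho_1^2+\alpha'\rho_2^2-2\delta\,\boldsymbol\rho_1\!\cdot\!\boldsymbol\rho_2$, Gaussian integration gives

$$
[\Gamma^ke^{-Q}]=\frac1{D+k\beta E},\qquad D=(1+\alpha)(1+\alpha')-\delta^2,\quad E=1+\frac{\alpha+\alpha'}2-\delta. \tag{5}
$$

In particular, $S^2_{\rm MF}=2\beta^2/((1+\beta)(1+2\beta))=0.02965$.

## 3 Parton clusters in hard spectator interactions

A cluster $c$ that crosses the opposite proton on its own survives with amplitude

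$$
P(c)=f(x_c),\qquad x_c=\int\nu(dc')\,[1-\gamma(c,c')].
$$

Thus $1-P$ is the cluster–proton profile function. One cannot simply multiply $Z$ by these amplitudes, since a proton that lets the active cluster through is also more likely to let the others through. The following bound allows for this.

**Result 2.** *With $\Phi$ as in Result 1,*

$$
A(c_1,c_2)\le\Phi(P(c_1))\,\Phi(P(c_2)). \tag{6}
$$

*Derivation.* In Eq. (1), keep only the factors linking $c_1$ to the rest of proton 2 and those linking $c_2$ to the rest of proton 1. The two groups are independent. Their averages are $f_*(x_{c_1})$ and $f_*(x_{c_2})$, and $f_*\le\Phi(f)$. ∎

We now adopt the physical picture of Refs. [1, 3]. With probability $1-q$, independent of position, an active cluster contains a hard spectator at the transverse position of the active gluon. Such a cluster is at most as transparent as that spectator. If $1-p(\rho)$ is the spectator–proton profile function, then $P(c_1)\le p(\rho_2)$, and likewise $P(c_2)\le p(\rho_1)$.

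Assume condition (4). Use Eq. (3) when neither active cluster has a spectator, and Eq. (6) otherwise. With $p_i=p(\rho_i)$, this gives

$$
A\le q^2Z+q(1-q)(p_1+p_2)+(1-q)^2p_1p_2. \tag{7}
$$

The bound holds for any number of emissions and any cluster structure of the absorbing field.

In Refs. [1, 3] the emission-free trajectories suffer no additional absorption, which here means that their active clusters are transparent. For Poisson clusters $f_*=f$, so these trajectories contribute exactly $q^2Z$. All other contributions are nonnegative, and hence

$$
A\ge q^2Z. \tag{8}
$$

Reference [1] takes a spectator to be absorbed where its profile exceeds $1/2$, and finds that this region extends to about 1 fm. We represent this by a Gaussian profile that is black at the center:

$$
p(\rho)=1-2^{-(\rho/1\,{\rm fm})^2}=1-e^{-\eta\rho^2},\qquad\eta=0.08745. \tag{9}
$$

This interpolation is our choice. Equation (5) then gives

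$$
[p_1]=0.08042,\quad[p_1^2]=0.01197,\quad[Zp_1]=0.01459,\quad[Zp_1p_2]=0.00147 .
$$

Consider first $q=0$, the case to which the 20% estimate of Ref. [1] refers. Equation (7) gives

$$
S^2\le[p_1^2]^2=1.43\times10^{-4},\qquad S^2/S^2_{\rm MF}<0.005. \tag{10}
$$

The suppression is at least forty times stronger than that estimate. The hard collision takes place near the midpoint between the proton centers, so both spectators typically remain within 1 fm of the opposite center up to $b\approx2$ fm. Both must escape.

The first inequality in Eq. (10) holds for any profile. A ratio of 0.2 would need a mean escape probability $[p_1^2]\ge0.077$, against 0.012 for Eq. (9).

Three constituent quarks violate condition (4), but Eq. (6) still applies. Using $p\le\eta\rho^2$ and $[\rho_1^{8/3}]=1.191$, we find $S^2\le[p_1^{4/3}]^2\le2.14\times10^{-3}$. The ratio to $S^2_{\rm MF}$ is then below 0.073.

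For $q>0$, squaring Eq. (7) gives

$$
\begin{aligned}
S^2\le{}&q^4[Z^2]+4q^3(1-q)[Zp_1]+2q^2(1-q)^2\big([p_1^2]+[p_1]^2+[Zp_1p_2]\big)\\
&+4q(1-q)^3[p_1^2][p_1]+(1-q)^4[p_1^2]^2 .
\end{aligned} \tag{11}
$$

Reference [3] estimates the weight of emission-free trajectories in the cross section as $1/10$, which we identify with $q^4$. The five terms, divided by $S^2_{\rm MF}$, are then 0.100, 0.153, 0.081, 0.006 and 0.0002. Together with Eq. (8), this gives for Poisson clusters

$$
0.10\le S^2/S^2_{\rm MF}\le0.35,\qquad0.0029\le S^2\le0.0102. \tag{12}
$$

The estimate 0.3 of Ref. [3] lies in this interval, but it cannot be composed as proposed there. Trajectories with emission from both protons are nearly eliminated. Almost all of the range above 0.10 comes from emission by only one proton and its interference with the emission-free amplitude.

Whether the BDR is reached at the LHC has been disputed [5, 6]. Equations (7) and (11) apply to any other $p$ and $q$.

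## 4 Local opacity and lumpiness

For Poisson clusters the two effects of clustering can be separated exactly. Put the clusters of both protons in one space, with mean density $\mu$ equal to $N\nu$ on each proton. Set $\gamma=0$ within a proton, and write $\gamma_c=\gamma(c,\cdot)$ and $|\mu|=\int d\mu$. Then

$$
Z=e^{-\chi_0-|\mu|}\,\Xi[\mu],\qquad\Xi[\mu]=\sum_{n\ge0}\frac1{n!}\int d\mu(z_1)\cdots d\mu(z_n)\prod_{i<j}[1-\gamma(z_i,z_j)]. \tag{13}
$$

The functional $\Xi$ is the partition function of a two-component gas of Widom–Rowlinson type [14]. This analogy is known from nucleus–nucleus scattering [13].

For given active clusters, define

$$
\gamma_{12}=\gamma(c_1,c_2),\qquad a_i=\int\gamma_{c_i}\,d\mu,\qquad\psi=\gamma_{c_1}+\gamma_{c_2}.
$$

Then $P(c_i)=e^{-a_i}$. Also $0\le\psi\le1$, since its two terms are supported on different protons. Let $\chi'$ be the $pp$ opacity after each cluster $c$ has been removed with probability $\psi(c)$.

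**Result 3.** *For Poisson clusters,*

$$
A(c_1,c_2)=Z\;(1-\gamma_{12})\,e^{-a_1-a_2}\;e^{\Delta},\qquad\Delta=\chi-\chi', \tag{14}
$$

$$
0\le\Delta\le\min(\chi,\ a_1+a_2). \tag{15}
$$

*At given $\chi$, $a_1$ and $a_2$, this interval cannot be narrowed.*

*Derivation.* Adding the active clusters multiplies the weight of every other cluster by $1-\psi$. Hence

$$
A(c_1,c_2)=Z(1-\gamma_{12})e^{-L[\mu,\psi]},\qquad L[\mu,\psi]=\ln\frac{\Xi[\mu]}{\Xi[(1-\psi)\mu]}. \tag{16}
$$

Applying Eq. (13) to $(1-\psi)\mu$ shows that $L=a_1+a_2-\Delta$, which is Eq. (14). Removing clusters cannot lower $\hat S$, so $\Delta\ge0$. Since $\chi'\ge0$, we have $\Delta\le\chi$. Since $\Xi$ increases with $\mu$, we have $L\ge0$, that is, $\Delta\le a_1+a_2$.

For optimality, let the active clusters belong to types of negligible abundance. Give proton 2 a mean number $a_1$ of clusters that are black to $c_1$. Let a fraction $\lambda$ of them also be black to a further type in proton 1, of mean number $M$. Repeat the construction with the protons exchanged, and set all other profiles to zero.

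The clusters then contribute a factor $\prod_i\{1-(1-e^{-\lambda a_i})(1-e^{-M})\}$ to $Z$. After the removal none of them interact, so $\Delta\to\lambda(a_1+a_2)$ as $M\to\infty$. Any value inside the interval (15) is approached by choosing $\lambda$, with $\chi_0=\chi-\Delta$. ∎

Equation (14) contains both effects described in Ref. [1]. The factor $(1-\gamma_{12})e^{-a_1-a_2}$ is the enhanced local opacity. The factor $e^\Delta$ is the gain from lumpiness. It is also the correction for the double counting raised in Ref. [5]. By Eq. (15), lumpiness can at most cancel the absorption of the active clusters by the two rests. It never compensates their absorption by each other.

The gain can be exponentially large. Suppose that all clusters with $\psi>0$ are black to the opposite active cluster and to each other across the protons, and interact with nothing else. Then $e^{-L}=1/(e^{a_1}+e^{a_2}-1)$. At large opacity $L\simeq\max(a_1,a_2)$, so the smaller opacity is cancelled.

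To compute $L$ for general profiles, we use a recursion of the kind developed for classical gases by Meeron [16] and by Michelen and Perkins [17]. Those authors establish convergence below a threshold in the density. In a proton the mean number of clusters is finite, and no threshold is needed.

**Result 4.** *Let $L_0=0$ and*

$$
L_{k+1}[\mu,\psi]=\int_0^1dt\int d\mu(c)\,\psi(c)\,e^{-L_k[(1-t\psi)\mu,\;\gamma_c]}. \tag{17}
$$

*Then $L_0\le L_2\le\dots\le L\le\dots\le L_3\le L_1$. With $\hat a=\sup_c\int\gamma_c\,d\mu$,*

$$
|L-L_k|\le\min\left\{(a_1+a_2)\,\hat a^{\,k},\ \frac{(2N)^{k+1}}{(k+1)!}\right\}. \tag{18}
$$

*Derivation.* The argument applies to any $\psi$ with values in $[0,1]$ and any density not exceeding $\mu$. Put $\mu_t=(1-t\psi)\mu$. The series (13) is dominated by an exponential series and can be differentiated term by term:

$$
\frac d{dt}\ln\Xi[\mu_t]=-\int d\mu(c)\,\psi(c)\,\frac{\Xi[(1-\gamma_c)\mu_t]}{\Xi[\mu_t]} .
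$$

Integrating over $t$ shows that $L$ is a fixed point of Eq. (17). The right side of Eq. (17) is nonnegative and decreases with $L_k$. Starting from $L_0=0\le L$, the stated ordering follows by induction.

Let $e_k=|L_{k+1}-L_k|$, which bounds $|L-L_k|$, and let $m=\int\psi\,d\mu$. Then $e_0=m\le|\mu|$. Since $|e^{-x}-e^{-y}|\le|x-y|$ for $x,y\ge0$,

$$
e_k[\mu,\psi]\le\int_0^1dt\int d\mu\,\psi\;e_{k-1}[\mu_t,\gamma_c].
$$

This gives $e_k\le m\,\hat a^{\,k}$ directly. Moreover $|\mu_t|=|\mu|-tm$, so a second induction gives

$$
e_k\le m\int_0^1dt\,\frac{(|\mu|-tm)^k}{k!}\le\frac{|\mu|^{k+1}}{(k+1)!}.
$$

For two protons $|\mu|=2N$. ∎

Apart from the factor $1-\gamma_{12}$, the order $k=0$ is the mean field. The order $k=1$ treats the absorption of the active clusters as an independent factor, and thereby gives a lower bound on $A$. Lumpiness first enters at $k=2$. By Eq. (18), the sequence converges also in the BDR.

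A convenient form of these bounds follows from the fixed-point equation, which gives

$$
\Delta=\int_0^1dt\int d\mu\,\psi\,\big(1-e^{-L[\mu_t,\gamma_c]}\big).
$$

With $a_t=\int\gamma_c\,d\mu_t\le\hat a$, the orders $k=1,2$ imply $e^{-\hat a}a_t\le L[\mu_t,\gamma_c]\le a_t$. Concavity of $1-e^{-x}$ then yields

$$
\kappa\Delta_2\le\Delta\le\Delta_2,\qquad\kappa=\frac{1-\exp(-\hat ae^{-\hat a})}{\hat a}, \tag{19}
$$

$$
\Delta_2=\iint d\mu(c)\,d\mu(c')\,\psi(c)\,\gamma(c,c')\,\big(1-\tfrac12\psi(c')\big).
$$

As an illustration, take $N=5$ Poisson clusters distributed according to $F$, each with the same hard gluon content at its center. The relative variance of the gluon number is then $1/N=0.2$, the upper end of the range quoted in Ref. [3]. For clusters at separation $r$, let $\gamma=\frac12e^{-3r^2/2}$. This profile has an r.m.s. radius of 0.29 fm and just reaches the blackness threshold of Ref. [1].

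These parameters are compatible with the elastic amplitude. Equation (19) with $\psi=1$ bounds the opacity due to the clusters by $\frac{25}{14}e^{-3b^2/14}$, which we compare with $\chi=-\ln(1-\Gamma)$:

- For $b^2\le2$, the bound is below 1.79 while $\chi>1.97$.
- For $2\le b^2\le4.2$, the bound is below 1.17 while $\chi>1.31$.
- For $b^2\ge4.2$, the bound is below $\Gamma\le\chi$.

Hence a background $\chi_0\ge0$ reproduces $\Gamma(b)$ exactly.

Here $\gamma_{12}=\frac12$, $\hat a=\frac58$ and $\kappa=0.4549$. Gaussian convolution gives $a_1+a_2=Y\equiv a(\rho_1)+a(\rho_2)$ and $\Delta_2=J_1+J_2-J_{12}$, where

$$
a(\rho)=\tfrac58e^{-3\rho^2/8},\qquad J_1=\tfrac{10}{19}\,a(\rho_1)\,e^{-\frac6{19}|\boldsymbol\rho_2-\boldsymbol\rho_1/4|^2},\qquad J_{12}=\tfrac15\,a(\rho_1)a(\rho_2)\,e^{-3b^2/80},
$$

and $J_2$ follows from $J_1$ by exchanging the protons.

Define $[X]_Z=[Z^2X]/[Z^2]$. Then $S^2/S^2_{\rm MF}=\frac14[e^{-2L}]_Z$, and Eq. (5) gives

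$$
[e^{-Q}]_Z=\frac{E^2(1+\beta)(1+2\beta)}{D(D+\beta E)(D+2\beta E)}.
$$

The required averages, with the constant prefactors removed, are as follows.

| Term | $(\alpha,\alpha',\delta)$ | $[e^{-Q}]_Z$ |
|---|---|---|
| $a(\rho_1)$ | $(3/8,\,0,\,0)$ | 0.57000 |
| $J_1$ | $(15/38,\,6/19,\,3/38)$ | 0.29771 |
| $J_{12}$ | $(33/80,\,33/80,\,3/80)$ | 0.26757 |
| $a(\rho_1)^2$ | $(3/4,\,0,\,0)$ | 0.38157 |
| $a(\rho_1)a(\rho_2)$ | $(3/8,\,3/8,\,0)$ | 0.30933 |
| $a(\rho_1)J_1$ | $(117/152,\,6/19,\,3/38)$ | 0.19630 |
| $a(\rho_2)J_1$ | $(15/38,\,105/152,\,3/38)$ | 0.18956 |
| $J_1^2$ | $(15/19,\,12/19,\,3/19)$ | 0.11829 |
| $J_1J_2$ | $(27/38,\,27/38,\,3/19)$ | 0.11759 |

These give $[Y]_Z=0.7125$ and $[\Delta_2]_Z=0.1750$. Since $L\le Y-\kappa\Delta_2$, Jensen's inequality gives $[e^{-2L}]_Z\ge0.281$.

For the upper bound, use $L\ge X\equiv Y-J_1-J_2\ge0$. Its moments are $m_1=[X]_Z=0.5166$ and $m_2=[X^2]_Z=0.2735$. The function $(1-e^{-2X})/X$ is convex, so Jensen's inequality with weight $X/m_1$ gives

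$$
[e^{-2X}]_Z\le1-\frac{m_1^2}{m_2}\big(1-e^{-2m_2/m_1}\big)<0.364 .
$$

With both effects of clustering included, we thus obtain

$$
0.070\le S^2/S^2_{\rm MF}\le0.091,\qquad2.0\times10^{-3}\le S^2\le2.7\times10^{-3}. \tag{20}
$$

The same two inequalities applied to $Y$ alone give a ratio between 0.060 and 0.067. In this example lumpiness raises the RGS probability by a finite amount, but the net suppression still exceeds an order of magnitude. Hard spectators belong to the clusters, so Eqs. (12) and (20) describe alternative inputs and should not be multiplied.

The results assume purely absorptive amplitudes and neglect momentum conservation among the clusters. Results 3 and 4 require Poisson statistics, whereas Results 1 and 2 hold for any multiplicity distribution. The inputs $p$, $q$ and $\gamma$ have not been derived from QCD, and the intervals (12) and (20) do not include their uncertainty. A prediction for the LHC requires these quantities to be determined from data or theory.
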